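# Exact Universality Criteria for Passive Polarization Compensation with Non-Ideal Waveplates and Fiber Paddles

Claude

*Autonomous unpublished manuscript*

## Abstract

Passive compensation of fiber-distributed polarization entanglement relies on rotatable waveplates or fiber paddles, whose retardances are never exactly at their nominal values. Here we determine when such a compensator can undo every fiber transformation. We prove that any number of rotatable linear retarders, with arbitrary retardances, realize all polarization transformations if and only if they realize three: the identity, a half-wave plate, and a 90° optical rotator. For four retarders this test becomes three explicit conditions, which replace the best previously known sufficient condition with a necessary and sufficient one. For three quarter-wave plates and one half-wave plate, the guaranteed retardance tolerance rises from 22.5° to its exact value of about 28.06° per plate. The guaranteed range of a common retardance scale widens from a factor of 1.5 to 2.14. Two quarter–half–quarter controllers adjusted jointly recover the best Bell-state fidelity allowed by local unitaries for errors up to exactly 45° per element, whereas path-by-path compensation has no guaranteed tolerance. All results are analytical.

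## 1. Introduction

Polarization-entangled photons are a standard resource for fiber-based quantum communication. A single-mode fiber applies an unknown polarization transformation, which must be removed before the photons are measured in fixed bases. On short, stable links this is done passively, with rotatable waveplates or with a paddle-type fiber polarization controller (FPC) [1]. An ideal quarter–half–quarter (QHQ) sequence realizes every transformation [2], and systematic adjustment procedures are available [3].

Thik *et al.* [4] recently compensated the two paths of an entangled pair separately. They obtained fidelities of 94.59% with QHQ waveplates and 94.93% with three-paddle FPCs, from a source of fidelity 96.12%. These measurements concern particular fibers. Whether a compensator works for *every* fiber depends on its actual retardances, which vary with wavelength, fabrication and loop geometry.

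Two earlier works bear directly on this question. Chen *et al.* [5] studied the equivalent problem of qubit rotations with fixed angles and free phases. They showed that the ideal three-element scheme is essentially unique and that four exact quarter-wave rotations suffice, and they left general angles open. Shi *et al.* [6] showed that generic retardance errors destroy the universality of three plates. They proved that three quarter-wave plates and one half-wave plate (QQQH) remain universal when the retardance errors satisfy

$$
|\Delta_1|+|\Delta_2|+|\Delta_3|+|\Delta_4|<\pi/2. \tag{1}
$$

To our knowledge this is the strongest guarantee available. It covers one nominal design, and its authors note that it is conservative.

In this work we give a necessary and sufficient test for any number of retarders with any retardances (Theorem 1). We evaluate it in closed form for all four-plate stacks (Theorem 2), and we derive bounds with optimal constants for stacks of any length (Theorem 3). These results yield the exact error tolerances of the hardware used in Refs. [4] and [6], and a non-iterative procedure for setting four plates.

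## 2. Polarization Evolution and Compensation with Non-Ideal Retarders

### 2.1 Model of the Compensator

A *plate* is a lossless linear retarder with fixed retardance $\delta$ and a freely rotatable axis. It represents a waveplate or an idealized paddle. In the circular basis its Jones matrix is

$$
W=\begin{pmatrix} c& i s e^{-i\phi}\\ i s e^{i\phi}& c\end{pmatrix},\qquad c=\cos\theta,\quad s=\sin\theta,\quad \theta=\delta/2,
$$

where $\phi$ is twice the axis angle. Adding $2\pi$ to $\delta$ changes only the overall sign, and reversing the sign of $\delta$ shifts $\phi$ by $\pi$. We therefore always reduce retardances to $0\le\delta\le\pi$. For example, 200° is reduced to 160°.

A *stack* is a sequence of $n$ plates. It is *universal* if, for every $U\in SU(2)$, some setting gives $W_n\cdots W_1=\pm U$. This is exactly the condition for cancelling every unitary fiber transformation on one path.

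### 2.2 Principle of Joint Compensation

An entangled pair does not require each path to be restored separately, a fact already used in one-sided compensation [7]. Let $C_s$ and $C_i$ be the compensators placed after the signal and idler fibers. In the linear basis, with $|\Phi^+\rangle=(|HH\rangle+|VV\rangle)/\sqrt2$,

$$
\langle\Phi^+|(C_s\otimes C_i)=\langle\Phi^+|(C_i^{\mathsf T}C_s\otimes I). \tag{2}
$$

Every plate is a symmetric matrix in this basis. Hence $C_i^{\mathsf T}C_s$ is a single *pooled stack* containing the plates of both paths.

If the pooled stack is universal, the fidelity of any delivered state $\rho$ can be raised to its maximum over all local unitaries, known as the fully entangled fraction. Conversely, if every maximally entangled state can be returned to $|\Phi^+\rangle$, the pooled stack is universal. Both the one-photon and the two-photon problems therefore reduce to the universality of a stack.

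## 3. Theoretical Setup

### 3.1 Reduction to the Unit Disc

Write

$$
U=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}
$$

and call $a$ the *value* of $U$. Rotating all plates together fixes $a$ and changes the phase of $b$ arbitrarily. Whether a stack realizes $U$ thus depends only on $a$.

Let $S$ be the set of values that a stack realizes. It is compact and connected, being a continuous image of a torus. The stack is universal exactly when $S\cup(-S)$ is the closed unit disc. The values $\pm1$, $0$ and $\pm i$ describe the identity, a half-wave plate and a 90° optical rotator, respectively.

A product of two matrices has value $a'a-\bar b'b$. Independently rotated sub-stacks with values $x$ and $y$ therefore produce exactly the circle

$$
C(x,y)=\Big\{xy+\sqrt{(1-|x|^2)(1-|y|^2)}\,e^{i\psi}:\psi\in\mathbb R\Big\}.
$$

Since $C(x,y)=C(y,x)$, exchanging adjacent plates does not change the realizable matrices. **The order of the plates is irrelevant.** By induction on the number of plates, $S$ is also invariant under complex conjugation.

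A point $z$ lies inside, on, or outside $C(x,y)$ according as

$$
F(z,x,y)=|z|^2+|x|^2+|y|^2-2\,\mathrm{Re}(\bar zxy)-1 \tag{3}
$$

is negative, zero, or positive. For $|w|=1$ one has $F(w,x,y)=|y-w\bar x|^2$. If the stack is split into parts $A$ and $B$, it follows that

$$
w\in S\iff wx\in S_B\ \text{ for some }x\in S_A\qquad(|w|=1). \tag{4}
$$

Define the *tilt* of a value $a$ as $\arccos|a|$. The tilts occurring in $S$ form an interval $T\subseteq[0,\pi/2]$. If $x$ and $y$ have tilts $t$ and $t'$, the tilts on $C(x,y)$ fill

$$
\Big[\,|t-t'|,\ \tfrac\pi2-\big|\tfrac\pi2-t-t'\big|\,\Big]. \tag{5}
$$

This interval has length $2\min\{\mu(t),\mu(t')\}$, where $\mu(t)=\min\{t,\pi/2-t\}$. We write $\mu_j=\mu(\theta_j)$.

Finally, a *chain* is a sequence of unit vectors $v_0,\dots,v_n$ with $\langle v_{j-1}|v_j\rangle=c_j$. Its value is $\langle v_0|v_n\rangle$. In $\mathbb C^2$ one has $v_j=c_jv_{j-1}+s_je$, where $e$ is any unit vector orthogonal to $v_{j-1}$. Thus $\langle v_0|v_j\rangle$ ranges over $C(\langle v_0|v_{j-1}\rangle,c_j)$, and the values of chains in $\mathbb C^2$ form exactly $S$. In any dimension, the triangle inequality on the unit sphere shows that the value $a$ of a chain satisfies

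$$
\arccos(\mathrm{Re}\,a)\le\theta_1+\dots+\theta_n. \tag{6}
$$

### 3.2 Structure of the Reachable Set

**Lemma 1.** *Let $S'$ be the value set of plates $2,\dots,n$. If $F(a,x,c_1)\le0\le F(a,x',c_1)$ for some $x,x'\in S'$, then $a\in S$.*

*Proof.* The set $S'$ is connected, so $F(a,\cdot\,,c_1)$ vanishes somewhere on it. ∎

The next lemma is related to the connectivity theory of spherical linkages [8]. We prove it directly.

**Lemma 2.** *If $S$ contains two points of modulus $r$, it contains every point of modulus $r$ whose real part lies between theirs.*

*Proof.* Let $\Gamma$ denote the part of a value set that lies on the unit circle. For $|w|=1$, Eq. (4) shows that $rw\in S$ exactly when $w$ belongs to the set $\Gamma$ of the stack enlarged by one plate with $c=r$. By conjugation symmetry, it suffices to show that $\mathrm{Re}\,\Gamma$ is an interval, possibly empty, for every stack. We use induction on its number $N$ of plates.

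For $N\le3$, pad the stack to three plates with plates of zero retardance. By Eqs. (3) and (4), membership in $\Gamma$ is then a linear equation in $\mathrm{Re}\,w$:

$$
c_1^2+c_2^2+c_3^2-1=2c_1c_2c_3\,\mathrm{Re}\,w.
$$

For $N\ge4$, number the plates so that $\mu_1$ is the smallest of the $\mu_j$. Let $A=\{1,2\}$, let $B$ contain the other plates, and put $J=T_A\cap T_B$. The induction hypothesis for $N-1$ plates gives the lemma for $S_B$.

By Eq. (4), $\Gamma$ is empty or the whole circle if $J=\varnothing$, if $\pi/2\in J$, or if $c_1c_2=0$. Exclude these cases. Each $t\in T_A$ is then the tilt of exactly one point $x(t)\in S_A=C(c_1,c_2)$ with $\mathrm{Im}\,x(t)\ge0$. This point depends continuously on $t$, is nonzero for $t\in J$, and is real at the endpoints of $T_A$.

We claim that $J$ contains an endpoint of $T_A$. By Eq. (5), $T_A$ has length $2\mu_1$, and the first two plates of $B$ have a tilt interval of length at least $2\mu_1$. The midpoint $t$ of such an interval satisfies $\mu(t)\ge\mu_1$, so by Eq. (5) the length stays at least $2\mu_1$ when a further plate is added. Hence $T_B$ cannot lie in the interior of $T_A$, which proves the claim.

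Let $X$ be the set of $y\in S_B$ with $\mathrm{Im}\,y\ge0$ and tilt $t(y)\in J$. It is compact, and the tilt maps it onto the interval $J$. The fibers of this map are connected, by the lemma for $S_B$. Therefore $X$ is connected. By Eq. (4), $\mathrm{Re}\,\Gamma$ is the union of the images of $X$ under

$$
y\mapsto \mathrm{Re}\,\frac{y}{x(t(y))}
\qquad\text{and}\qquad
y\mapsto \mathrm{Re}\,\frac{y}{\overline{x(t(y))}}.
$$

Both images are intervals. They intersect, because the two functions agree when $t(y)$ is an endpoint of $T_A$. ∎

**Lemma 3.** *Let $n\ge2$, $\theta_1\ge\dots\ge\theta_n$ and $R=\theta_2+\dots+\theta_n$. Suppose that $\theta_1\le\xi\le\min\{\theta_1+R,\ \pi-\theta_1\}$. Then $\cos\xi\in S$ if either*

*(a) $\xi\ge\theta_1+\theta_2$, or*

*(b) $\xi+\theta_1\le R$ and $\xi+\theta_1+2\theta_2\le\pi$.*

*Proof.* With their axes parallel or crossed, plates $2,\dots,n$ realize $\cos\eta$ for every signed sum $\eta=\sum_{j\ge2}\pm\theta_j$. Start from $\eta_0=\theta_2-\theta_3+\theta_4-\cdots$, which lies in $[0,\theta_2]$, and change the minus signs one at a time. This gives a nondecreasing sequence that ends at $R$ and has steps of at most $2\theta_2$. Moreover,

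$$
F(\cos\xi,\cos\eta,c_1)=[\cos\eta-\cos(\xi-\theta_1)]\,[\cos\eta-\cos(\xi+\theta_1)].
$$

The first term of the sequence with $\eta\ge\xi-\theta_1$ lies in $[\xi-\theta_1,\xi+\theta_1]\subseteq[0,\pi]$, so it gives $F\le0$. In case (a), $\eta_0\le\xi-\theta_1$ gives $F\ge0$. In case (b), the first term with $\eta\ge\xi+\theta_1$ is at most $\pi$ and gives $F\ge0$. Lemma 1 completes the proof. ∎

**Lemma 4.** *$T=[0,\pi/2]$ if and only if $\sum_j\mu_j\ge\pi/2$.*

*Proof.* By Eq. (5), replacing one $\theta_j$ by $\pi/2-\theta_j$ reflects $T$ about $\pi/4$. We may therefore assume that $\theta_j=\mu_j\le\pi/4$, in decreasing order. If $\sum\theta_j<\pi/2$, Eq. (6) gives $0\notin S$, so $\pi/2\notin T$.

Otherwise, Lemma 3(a) with $\xi=\pi/2$ gives $\pi/2\in T$. Also $R\ge\theta_1$. In the sequence used in Lemma 3, the first term with $\eta\ge\theta_1$ is at most $3\theta_1\le\pi-\theta_1$. Its cosine has tilt at least $\theta_1$, while $\cos\eta_0$ has tilt at most $\theta_1$. Plates $2,\dots,n$ thus attain the tilt $\theta_1$, and Eq. (5) gives $0\in T$. ∎

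## 4. Results and Discussion

### 4.1 A Three-Target Test for Any Compensator

**Theorem 1.** *A stack of any number of plates with arbitrary retardances is universal if and only if it can realize, up to sign, the identity, a half-wave plate and a 90° optical rotator.*

*Proof.* Necessity is immediate. Suppose that $S$ contains $0$, $\pm i$, and at least one of $\pm1$. Then $n\ge2$, and Lemma 2 shows that $S\cup(-S)$ contains the unit circle.

Order the plates so that $\theta_1\ge\dots\ge\theta_n$. Let $S'$ be the value set of plates $2,\dots,n$, and write $f(a,x)=F(a,x,c_1)$. Fix $a$ with $0<r=|a|\le1$. We must show that $a\in S$ or $-a\in S$.

**Case 1: $r\ge\cos2\theta_1$.** Replace $a$ by $-a$ if necessary, so that $w=a/r\in S$. By Eq. (4), $c_1w\in S'$, and

$$
f(a,c_1w)=(r-1)(r-\cos2\theta_1)\le0.
$$

Suppose that neither $a$ nor $-a$ lies in $S$. By Lemma 1, $f(a,x)<0$ for all $x\in S'$.

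Since $\pm i\in S$, Eq. (4) gives $\pm ic_1\in S'$. Therefore $f(-a,ic_1)=f(a,-ic_1)<0$. By Lemma 1 again, $f(-a,x)<0$ for all $x\in S'$. Consequently

$$
f(0,x)=\tfrac12\,[f(a,x)+f(-a,x)]-r^2<0\qquad\text{for all }x\in S'.
$$

This contradicts $0\in S$.

**Case 2: $r<\cos2\theta_1$.** Put $\xi=\arccos r$, so that $2\theta_1<\xi<\pi/2$. Since $0\in S$, Eq. (6) gives $\sum\theta_j\ge\pi/2$. Lemma 3(a) then gives $r\in S$.

It now suffices to find one point of $S$ with modulus $r$ and nonpositive real part. Lemma 2 then places the whole closed right semicircle of radius $r$ in $S$, and that semicircle contains $a$ or $-a$.

Let $K$ be the set of values of chains in $\mathbb C^{n+2}$. The Gram matrices of these chains are all the positive semidefinite matrices with unit diagonal and neighboring entries $c_j$. Hence $K$ is compact and convex. It contains $\pm i$, and therefore $ir$. Choose $a_*$ to minimize the real part on $K\cap\{|z|=r\}$. Then $\mathrm{Re}\,a_*\le0$, and we claim that $a_*\in S$.

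If $a_*=-r$, Eq. (6) gives $\sum\theta_j\ge\pi-\xi$. Lemma 3(a), applied to $\pi-\xi$, gives $-r\in S$.

If $a_*\ne-r$, then $a_*$ is not an interior point of $K$, since otherwise its real part could be lowered along the circle. Take a chain with value $a_*$ and fix $0<k<n$. Let $p$ and $q$ be the components of $v_0$ and $v_n$ orthogonal to $v_k$. Applying a unitary $V$ that fixes $v_k$ to $v_{k+1},\dots,v_n$ produces another chain, with value

$$
\langle v_0|v_k\rangle\langle v_k|v_n\rangle+\langle p|Vq\rangle .
$$

The orthogonal complement of $v_k$ has dimension at least two, so these values fill a closed disc of radius $\|p\|\,\|q\|$ contained in $K$.

If $v_0,v_k,v_n$ were linearly independent, we would have $|\langle p|q\rangle|<\|p\|\,\|q\|$, and $a_*$ would be interior to this disc. The three vectors are therefore dependent. Since $r<1$, the vectors $v_0$ and $v_n$ are independent, so $v_k$ lies in their span. This holds for every $k$. The chain is thus two-dimensional, and $a_*\in S$. ∎

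The test involves three fixed transformations and makes no reference to the retardances. It applies equally to the phase-controlled qubit rotations of Ref. [5].

### 4.2 Complete Classification for Four Plates

**Theorem 2.** *Four plates with reduced retardances $\delta_1\ge\delta_2\ge\delta_3\ge\delta_4$, placed in any order, are universal if and only if all of the following hold:*

$$
|\delta_1+\delta_2-\pi|+|\delta_3+\delta_4-\pi|\le\pi, \tag{7a}
$$

$$
\delta_1+\delta_4\ge\delta_2+\delta_3\quad\text{or}\quad\delta_1+\delta_2+\delta_3+\delta_4\ge2\pi, \tag{7b}
$$

$$
\Big|\sum_{j=1}^4\cos\delta_j\Big|\le4\prod_{j=1}^4\sin\frac{\delta_j}{2}. \tag{7c}
$$

*Proof.* Split the stack into the pairs $\{1,2\}$ and $\{3,4\}$, and examine the three targets of Theorem 1.

*Half-wave plate.* By Eq. (5), $0\in S$ exactly when the two pairs admit tilts that sum to $\pi/2$. The smallest available sum is $\theta_1-\theta_2+\theta_3-\theta_4\le\pi/2$. The largest is at least $\pi/2$ exactly when (7a) holds.

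*Rotator.* By Eq. (4), a number $w$ with $|w|=1$ lies in $S$ exactly when the circles $wC(c_1,c_2)$ and $C(c_3,c_4)$ meet:

$$
|s_1s_2-s_3s_4|\le|wc_1c_2-c_3c_4|\le s_1s_2+s_3s_4.
$$

Put $P=s_1s_2s_3s_4$. After squaring, this condition becomes

$$
|G(\mathrm{Re}\,w)|\le2P,\qquad G(u)=\sum_{j=1}^4c_j^2-2-2u\,c_1c_2c_3c_4. \tag{8}
$$

Since $G(0)=\frac12\sum\cos\delta_j$, the case $w=i$ is (7c).

*Identity.* Assume (7c). The function $G$ is nonincreasing. Thus $1\in S$ exactly when $G(1)+2P\ge0$, and $-1\in S$ exactly when $G(-1)-2P\le0$. These expressions factor:

$$
\begin{aligned}
G(1)+2P&=[\cos(\theta_1+\theta_2)-\cos(\theta_3+\theta_4)]\,[\cos(\theta_1-\theta_2)-\cos(\theta_3-\theta_4)],\\
G(-1)-2P&=[\cos(\theta_1+\theta_2)+\cos(\theta_3+\theta_4)]\,[\cos(\theta_1-\theta_2)+\cos(\theta_3-\theta_4)].
\end{aligned}
$$

In the first line, the first factor is negative unless all four angles are equal. The product is therefore nonnegative exactly when $\theta_1-\theta_2\ge\theta_3-\theta_4$. In the second line, the second factor is positive. The product is therefore nonpositive exactly when $\sum\theta_j\ge\pi$. These are the two alternatives of (7b). ∎

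None of the three targets in Theorem 1 can be dropped:

- Four 150° plates realize the identity and the rotator, but not the half-wave plate.
- Four 60° plates realize the identity and the half-wave plate, but not the rotator.
- The stack (90°, 90°, 90°, 80°) realizes the half-wave plate and the rotator, but not the identity.

Setting $\delta_4=0$ recovers the three-element uniqueness result of Ref. [5]. Here $P=0$, so Eq. (8) at $w=i$ and at $w=1$ or $-1$ forces $c_1=0$. Then (7c) gives $\delta_2+\delta_3=\pi$, and (7a) gives $\delta_2=\delta_3$. A compensator therefore needs at least four plates to remain universal under retardance errors.

### 4.3 Stacks of Arbitrary Length

Define the total margin

$$
M=\sum_j\min\{\delta_j,\pi-\delta_j\}=2\sum_j\mu_j .
$$

**Theorem 3.**

*(a) Every universal stack has $M\ge\pi$.*

*(b) A stack is universal if two of its plates satisfy $\delta_p+\delta_q\ge\pi$ and the remaining plates have total margin at least $\pi$.*

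*(c) Every stack with $M\ge2\pi$ is universal.*

*The constants in (a) and (c) are optimal.*

*Proof.* Part (a) follows from Lemma 4.

For (b), let $B$ contain the remaining plates and fix $w$ with $|w|=1$. By Lemma 4, $S_B$ contains $0$ and a point of modulus one. The function $y\mapsto F(\bar wy,c_p,c_q)$ equals $c_p^2+c_q^2-1\le0$ at the first point and is nonnegative at the second. It therefore vanishes somewhere on $S_B$, and Eq. (4) gives $w\in S$. Lemma 4 also gives $0\in S$, so Theorem 1 applies.

For (c), order the plates by decreasing retardance. Each has margin at most $\pi/2$, so $n\ge4$, and part (b) applies if $\theta_1+\theta_2\ge\pi/2$. Otherwise,

$$
\theta_3+\dots+\theta_n\ge\pi-\theta_1-\theta_2>\theta_1+\theta_2,
\qquad \theta_1+\theta_2+2\theta_3<\pi .
$$

Apply Lemma 3 to plates $2,\dots,n$. Case (a) with $\xi=\pi-\theta_1$ shows that they realize $-c_1$, and case (b) with $\xi=\theta_1$ shows that they realize $c_1$. By Eq. (4), both $-1$ and $1$ lie in $S$. Lemma 2 gives $i\in S$ and Lemma 4 gives $0\in S$, so Theorem 1 applies.

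The ideal QHQ stack is universal and has $M=\pi$. For small $\varepsilon>0$, the stack $(\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi2-\varepsilon)$ has $M=2\pi-\varepsilon$ and violates (7b). Both constants are therefore optimal. ∎

For identical weak plates, such as equal fiber loops, the threshold can be found exactly. The eigenvalue bound and the regular chain in the following proof are adapted from work on Bargmann invariants [9–11]. Theorem 1 turns them into a universality criterion.

**Corollary 1.** *A stack of $n\ge4$ identical plates with $\delta\le\pi/2$ is universal if and only if*

$$
\cos\frac\delta2\le\frac{\cos(\pi/n)}{\cos(\pi/2n)}. \tag{9}
$$

*Proof.* If $i\in S$, there is a chain with $v_n=iv_0$. Consider the unitary map

$$
L(u_0,\dots,u_{n-1})=(u_1,\dots,u_{n-1},iu_0).
$$

Its expectation value in the unit vector $(v_0,\dots,v_{n-1})/\sqrt n$ is $\cos\theta$. Since $L^n=i$, each eigenvalue $\lambda$ satisfies $\mathrm{Re}(\lambda e^{i\pi/2n})\le\cos(\pi/n)$. The expectation value obeys the same bound, which is Eq. (9).

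Conversely, assume Eq. (9). If $n\theta\ge\pi$, Theorem 3(c) applies, so let $n\theta<\pi$. Because $\cos(\pi/n)\le\cos^2(\pi/2n)$, we have $n\theta\ge\pi/2$, and Lemma 4 gives $0\in S$. By Lemma 3(a), $n-2$ of the plates realize $\cos2\theta$. The other two do so as well, and Eq. (4) gives $1\in S$.

Choose $\chi\in[\pi/2n,\pi/n)$ with $\cos\theta=\cos(\pi/n)/\cos(\pi/n-\chi)$. The point $e^{i\chi}\cos\theta$ lies on the chord from $1$ to $e^{2\pi i/n}$, so it equals $1-h+he^{2\pi i/n}$ for some $h\in[0,1]$. The vectors

$$
v_k=e^{-ik\chi}\big(\sqrt{1-h},\ \sqrt h\,e^{2\pi ik/n}\big)
$$

form a chain with value $e^{-in\chi}$, whose real part is nonpositive. Lemma 2 gives $i\in S$, and Theorem 1 applies. ∎

The thresholds are approximately 80.1°, 63.4° and 52.6° for four, five and six plates.

### 4.4 Exact Tolerances of Practical Compensators

The *tolerance* of a design is the largest $\Delta$ such that it remains universal whenever each retardance is within $\Delta$ of its nominal value.

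**Corollary 2.**

*(a) The tolerance of QQQH is the root $\Delta_*\approx28.06^\circ$, unique in $[0^\circ,30^\circ]$, of*

$$
3s^2+\sigma^2+2s^3\sigma=2,\qquad s=\sin(45^\circ-\Delta/2),\quad\sigma=\cos(\Delta/2). \tag{10}
$$

*(b) For $0\le\delta\le180^\circ$, the stack with physical retardances $(\delta,\delta,\delta,2\delta)$ is universal on exactly one interval, with endpoints approximately 65.6° and 140.4°.*

*(c) The tolerance of two pooled QHQ controllers is exactly 45°.*

*Proof.* Condition (7c) is equivalent to $g_-\le2\le g_+$, where $g_\pm=\sum s_j^2\pm2P$. The function $g_+$ increases with each $s_j$, and $g_-$ is convex in each $s_j$ separately.

Consider the box in which one plate has $s_j=\sigma\in[\sqrt3/2,1]$ and the other three have $s_j\in[1/2,\sqrt3/2]$. At a vertex where $k$ of those three take their upper value,

$$
g_-=\sigma^2+\tfrac34+\tfrac k2-\tfrac14\,3^{k/2}\sigma .
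$$

This is at most 2 for $k=0,1,2,3$ and $\sigma\in\{\sqrt3/2,1\}$. Hence $g_-\le2$ throughout the box.

(a) For errors up to 30°, the reduced retardances satisfy $\delta_1\in[150^\circ,180^\circ]$ and $\delta_2,\delta_3,\delta_4\in[60^\circ,120^\circ]$, so they lie in the box. The two terms of (7a) are at most 120° and 60°. Condition (7b) holds because $\delta_1+\delta_4>180^\circ$. Only $g_+\ge2$ remains. The minimum of $g_+$ over errors up to $\Delta$ is the left side of Eq. (10). It decreases strictly with $\Delta$, and equals 2.0024 at 28.0° and 1.9985 at 28.1°, to four decimals.

(b) With $c=\cos(\delta/2)$ and $y=1-c^2$, one has $g_\pm=7y-4y^2(1\mp c)$. The function $g_+$ increases for $\delta\le90^\circ$ and is at least $5/2$ thereafter. It crosses 2 once, at $\delta\approx65.6^\circ$.

For $\delta\ge60^\circ$, the left side of (7a) equals $\delta$, so (7a) holds. Condition (7b) holds through its first alternative for $\delta\le90^\circ$ and through its second for $\delta\ge90^\circ$. The box gives $g_-\le2$ on $[60^\circ,120^\circ]$. For $120^\circ\le\delta<180^\circ$,

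$$
c\,\frac{dg_-}{dy}=2-c-12c^2+8c^3+10c^4\ge\tfrac18,
$$

because this polynomial decreases on $0\le c\le\frac12$. Hence $g_-$ crosses 2 once, at $\delta\approx140.4^\circ$.

(c) For errors up to 45°, the reduced retardances of the two half-wave plates sum to at least 270°. Each of the four quarter-wave plates has margin at least 45°, so Theorem 3(b) applies. Now let the half-wave plates be exact and all four quarter-wave plates be slightly below 45°. Then $M<\pi$, and Theorem 3(a) excludes universality. ∎

Theorem 3(b) also shows that two pooled controllers with retardances $(\delta,2\delta,\delta)$ are universal for $45^\circ\le\delta\le135^\circ$. Table 1 collects these results.

**Table 1.** Retardance ranges over which every fiber transformation can be compensated. The last column gives the retardance of the nominal quarter-wave plates when all retardances scale together.

| Compensator | Result | Independent error per plate | Common scaling |
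|---|---|---|---|
| One QHQ per path, path by path | Refs. [5, 6] | 0° | 90° only |
| QQQH | Eq. (1), Ref. [6] | below 22.5° (sufficient) | 72° to 108° (sufficient) |
| QQQH | This work | **28.06° (exact limit)** | **65.6° to 140.4° (exact limits)** |
| One QHQ per path, adjusted jointly | This work | **45° (exact limit)** | **45° to 135° (sufficient)** |

If retardance is inversely proportional to wavelength, QQQH is universal over more than an octave. By Eq. (2), its four plates may also be divided between the two photons.

The last row concerns the hardware of Ref. [4]. Within the model, joint adjustment returns at least the source fidelity for every pair of unitary fibers. Reference [4] does not report its retardances, so we do not attribute its remaining fidelity loss to retardance errors.

### 4.5 Procedure for Setting Four Plates

Shi *et al.* [6] use one plate to move the target into the range of the other three, and find the angles by one-dimensional numerical minimization. The formulas above make this approach algebraic for arbitrary retardances. By Eqs. (4) and (8), plates 2, 3 and 4 realize a value $x$ in the unit disc exactly when

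$$
D(x)=4s_2^2s_3^2s_4^2\,(1-|x|^2)-\big(|x|^2+c_2^2+c_3^2+c_4^2-2-2c_2c_3c_4\,\mathrm{Re}\,x\big)^2\ge0 .
$$

Given calibrated retardances and a target $U$ with value $a$, proceed as follows.

1. Maximize $D$ on the circles $C(a,c_1)$ and $C(-a,c_1)$. On each circle, $D$ is a trigonometric polynomial of degree at most two, so its maximum follows from an equation of degree at most four.
2. Select a point $x$ with $D(x)\ge0$, and replace $U$ by $-U$ if $x$ was taken from the second circle. Such a point exists exactly when the target is realizable, and hence always under conditions (7a)–(7c).
3. Rotate plate 1 so that $UW_1^{-1}$ has value $x$.
4. Choose an intersection point $y$ of $C(x,c_2)$ and $C(c_3,c_4)$. Rotate plate 2 so that $UW_1^{-1}W_2^{-1}$ has value $y$.
5. Rotate plate 3 so that $UW_1^{-1}W_2^{-1}W_3^{-1}$ has value $c_4$. This matrix is the required $W_4$.

Steps 3–5 are possible because the inverse of a plate is a rotated copy of that plate, and because $F(z,x,c)=F(x,z,c)$ for real $c$.

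## 5. Conclusion

A passive compensator made of rotatable linear retarders can undo every unitary fiber transformation exactly when it can act as the identity, a half-wave plate and a 90° rotator. This test classifies all four-plate compensators, gives optimal margin bounds for longer stacks, and fixes the exact tolerance of the QQQH design. For entangled pairs, adjusting two QHQ controllers jointly raises the guaranteed tolerance from zero to 45° per element without additional hardware.

The results are theoretical. They assume lossless plates with unrestricted axis rotation and no additional birefringence between them. Limited paddle travel, fiber twist, polarization-dependent loss and polarization-mode dispersion are outside the model. For five or more unequal plates with $\pi\le M<2\pi$, Theorem 1 remains exact, but we have not reduced it to closed-form inequalities in every case.

**Data availability.** No experimental or simulated data were generated. Decimal values are evaluations of the stated formulas.
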